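\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{H\"older Estimates for Fractional Backward Stochastic Partial Differential Equations via Narrow Frequency Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ye, Li and Tang on the existence, uniqueness and H\"older regularity of classical solutions to backward stochastic partial differential equations with a fractional Laplacian of order $\alpha\in(1,2]$. We first cut the frequency axis into bands so narrow that, on each of them, the fractional Laplacian is a scalar up to a small relative error. The energy inequality for scalar backward stochastic differential equations then estimates each band, with the variable coefficients left in place, and the continuation method gives solvability. No heat kernel, change of measure or freezing of coefficients is used. The same proof allows a random leading coefficient and gives $\alpha/2$ more derivatives for the martingale integrand.
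\end{abstract}

\section{Introduction}

This paper concerns the Cauchy problem for the nonlocal backward stochastic partial differential equation (BSPDE)
\begin{equation}\label{bspde}
\left\{
\begin{aligned}
-\D u(t,x)&=\big[-a(-\Delta)^{\frac{\alpha}{2}}u+bu_x+cu+\sigma v+f\big](t,x)\,\D t-v(t,x)\,\D W_t,\\
u(T,x)&=g(x),
\end{aligned}
\right.
\end{equation}
on $[0,T]\times\R$, of order $\alpha\in(1,2]$. Here $W$ is a one-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,\mathbb P)$, with augmented filtration $\mathbb F=(\mathcal F_t)$. The fields $a,b,c,\sigma,f$ are $\mathbb F$-progressive, $g$ is $\mathcal F_T$-measurable, and the unknown is the adapted pair $(u,v)$. Ye, Li and Tang \cite[Theorem~3.1]{YLT} proved that \eqref{bspde} is well posed in H\"older spaces when $a$ is deterministic. Our purpose is to give a simpler proof of their theorem.

Second-order BSPDEs occur as adjoint equations in stochastic control \cite{Zhou} and, in nonlinear form, as stochastic Hamilton--Jacobi--Bellman equations \cite{Peng}. The fractional equation arises in the control of a partially observed state driven by a stable L\'evy process. That application is carried out in \cite[Section~4]{YLT} and is not repeated here.

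The H\"older theory of BSPDEs begins with Tang and Wei \cite{TW}. They treated $\alpha=2$ and, following Mikulevicius \cite{Mik}, viewed the solution as a function of $x$ with values in a space of processes. The proof in \cite{YLT}, the only one known to us for $\alpha<2$, follows their plan. It represents the solution of a model equation through Girsanov's theorem and the fractional heat kernel, proves a series of weighted bounds for that kernel, and estimates the resulting singular integrals. It then freezes the coefficients with cutoff functions and applies the continuation method.

Littlewood--Paley decompositions are another established route to Schauder estimates. For deterministic nonlocal equations, dyadic blocks have been combined with heat kernel bounds \cite{HWZ} or with a frequency-localized maximum principle \cite{LZ}. For second-order BSPDEs with a random leading coefficient, Zhao \cite{Zhao} obtained H\"older estimates under bounds on $f$ that are uniform in time, with $\sigma=0$ and $g=0$. Recently Li, Tang and Ye \cite{LTY} obtained estimates uniform in $(\omega,t)$ for general second-order BSPDEs on the torus with bounded data, applying It\^o's formula to dyadic blocks. Both works use heat kernel bounds and freezing of coefficients, and neither contains the theorem of \cite{YLT}.

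We also apply It\^o's formula to frequency blocks, but we replace the dyadic ratio $2$ by $1+\delta$ with $\delta$ small. On functions with frequencies $|\xi|\in[(1-\delta)r,(1+\delta)r]$, the operator $(-\Delta)^{\alpha/2}$ differs from the number $r^\alpha$ by $O(\delta r^\alpha)$ in the supremum norm. So, at each fixed $x$, a block of $(u,v)$ solves a scalar backward stochastic differential equation (BSDE) with damping $a(t,x)r^\alpha$. This damping absorbs the error, and the usual energy inequality gives the full gain of $\alpha$ derivatives. This one step replaces the representation formula, the kernel bounds and the freezing argument.

The individual tools are classical. The narrow-band estimate is a quantitative form of the localization lemma behind Wiener's Tauberian theorem; see \cite[Lemma~9.2]{Rudin}. Annuli of ratio $1+\delta$ are also used, for a different purpose, by Dong, Hu and Wang \cite{DHW}. The block description of H\"older spaces and the commutator bound are standard \cite{Amann,BCD}, and we include their proofs. The final continuation argument is the usual one \cite[Theorem~5.2]{GT}, as in \cite{TW,YLT}. Apart from It\^o's formula and elementary analysis, the only result we quote is the solvability of a scalar linear BSDE with a constant coefficient.

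Section~\ref{sec:pre} sets up the spaces, the fractional Laplacian and the frequency bands. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. The Appendix verifies the standard properties of the blocks.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and spaces}

Write $L^2=L^2(\Omega,\mathcal F_T,\mathbb P)$. For $p=2,\infty$, let $\mL^p$ be the space of progressive processes in $L^p(\Omega\times[0,T])$. Let $\mS^2\subset\mL^2$ be the space of continuous adapted processes with $\|Y\|_{\mS^2}^2=\E\max_t|Y_t|^2<\infty$.

Let $X$ be a Banach space and $n\ge0$ an integer. As in \cite{TW}, $C^n(X)$ consists of the functions $w:\R\to X$ whose derivatives $D^kw$, $0\le k\le n$, taken in the norm of $X$, are continuous and bounded. We put
\[
\|w\|_{0,X}=\sup_x\|w(x)\|_X,\qquad \|w\|_{n,X}=\sum_{k=0}^n\|D^kw\|_{0,X}.
\]
For $s=n+\theta$ with $\theta\in(0,1)$, the space $C^s(X)\subset C^n(X)$ is defined by the norm
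\[
\|w\|_{s,X}=\|w\|_{n,X}+\sup_{x\ne y}\frac{\|D^nw(x)-D^nw(y)\|_X}{|x-y|^\theta},
\]
which is equivalent to the one in \cite{YLT}. We omit $X$ from a norm when it is clear; for processes it is $\mL^2$ unless indicated. For $\beta\in(0,1)$ we have
\begin{equation}\label{product}
\|bw\|_{\beta,\mL^2}\le\|b\|_{\beta,\mL^\infty}\|w\|_{\beta,\mL^2}.
\end{equation}
Convolutions in $x$ are Bochner integrals. Thus $\|k*w\|_0\le\|k\|_{L^1}\|w\|_0$ for $k\in L^1=L^1(\R)$ and $w\in C^0(X)$. The Fourier transform is $\hat k(\xi)=\int k(x)e^{i\xi x}\,\D x$.

\subsection{Fractional Laplacian operator}

We abbreviate $A=(-\Delta)^{\alpha/2}$. For $w\in C^2(X)$ this means $Aw=-D^2w$ if $\alpha=2$, and otherwise
\[
Aw(x)=c_\alpha\int_0^\infty\frac{2w(x)-w(x+y)-w(x-y)}{y^{1+\alpha}}\,\D y,
\qquad \frac1{c_\alpha}=\int_0^\infty\frac{2-2\cos y}{y^{1+\alpha}}\,\D y.
\]
The second difference has norm at most $4\|w\|_2\min\{1,y^2\}$. Hence $Aw\in C^0(X)$ and
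\begin{equation}\label{A0}
\|Aw\|_0\le C\|w\|_2.
\end{equation}
For a Schwartz function $\phi$, the same argument in $L^1$ shows that $A\phi\in L^1$. By Fubini's theorem, $A\phi$ has Fourier transform $|\xi|^\alpha\hat\phi$, and $A(\phi*w)=(A\phi)*w$ for $w\in C^0(X)$. If $w\in C^2(X)$, this also equals $\phi*Aw$.

\subsection{Frequency bands}

Let $\delta\in(0,\frac14]$ and $r_j=(1+\delta)^j$ for $j\ge0$. Choose a smooth even real function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-1-\delta,1+\delta]$. Define
\[
\hat\phi_0=\chi,\qquad \hat\phi_j(\xi)=\chi(\xi/r_j)-\chi(\xi/r_{j-1})\quad(j\ge1),\qquad \Delta_jw=\phi_j*w.
\]
Then
\begin{equation}\label{support}
\operatorname{supp}\hat\phi_j\subset\big\{\xi:\ \big||\xi|-r_j\big|\le\delta r_j\big\},\qquad j\ge1.
\end{equation}
We also fix, independently of $\delta$, a smooth even real function $\eta$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and we define $\psi$ by $\hat\psi(\xi)=\eta(\xi/2)$.

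The following facts are proved in the Appendix. The constants may depend on $\delta$ and on the exponents, but not on $j$.

\begin{lemma}\label{LP}
Let $w\in C^0(X)$.
\begin{enumerate}
\item[(i)] We have $w=\sum_{j\ge0}\Delta_jw$ pointwise, and $\|\Delta_jw\|_n\le Cr_j^n\|\Delta_jw\|_0$ for integers $n\ge0$.
\item[(ii)] For noninteger $s>0$, $w$ belongs to $C^s(X)$ if and only if $\sup_jr_j^s\|\Delta_jw\|_0<\infty$, and this supremum is equivalent to $\|w\|_s$.
\item[(iii)] Let $X=\mL^2$, $\beta\in(0,1)$ and $a\in C^\beta(\mL^\infty)$. Then $[a,\Delta_j]w:=a\Delta_jw-\Delta_j(aw)$ satisfies
\[
\|[a,\Delta_j]w\|_0\le Cr_j^{-\beta}\|a\|_{\beta,\mL^\infty}\|w\|_0.
\]
\end{enumerate}
\end{lemma}

\subsection{Classical solutions}\label{sec:classical}

For a constant $\rho\ge0$ and $(F,G)\in\mL^2\times L^2$, the scalar BSDE
\begin{equation}\label{bsde}
-\D Y_t=(-\rho Y_t+F_t)\,\D t-Z_t\,\D W_t,\qquad Y_T=G,
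\end{equation}
has a unique solution $(Y,Z)=:S_\rho(F,G)\in\mS^2\times\mL^2$. The map $S_\rho$ is linear and bounded, with a bound depending only on $\rho$ and $T$. This follows from the martingale representation theorem and Doob's inequality; see \cite[Section~2]{EPQ}.

For $h\in C^0(\mL^2)$ and $g\in C^0(L^2)$, the equation
\begin{equation}\label{field}
-\D u=h\,\D t-v\,\D W,\qquad u(T)=g,
\end{equation}
is understood as a BSDE at every $x\in\R$, that is, $(u(x),v(x))=S_0(h(x),g(x))$. The operator $S_0$ is bounded, linear and independent of $x$. Therefore $u\in C^0(\mS^2)$, equation \eqref{field} is preserved by convolution in $x$ and by uniform limits of $(h,g)$, and
\begin{equation}\label{S2}
\|u\|_{\beta,\mS^2}\le C(T)\big(\|h\|_{\beta,\mL^2}+\|g\|_{\beta,L^2}\big),\qquad 0<\beta<1.
\end{equation}

\begin{definition}
A \emph{classical solution} of \eqref{bspde} is a pair $(u,v)\in C^2(\mL^2)\times C^0(\mL^2)$ that satisfies \eqref{field} with $h=-aAu+bDu+cu+\sigma v+f$.
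\end{definition}

\section{Main results}\label{sec:main}

Fix $\alpha\in(1,2]$ and $\beta\in(2-\alpha,1)$. Then $\alpha+\beta\in(2,3)$ and $\frac\alpha2+\beta\in(1,2)$, so neither exponent is an integer.

\begin{assumption}\label{ass1}
There are constants $m,K>0$ such that $a\ge m$ and $|a|+|b|+|c|+|\sigma|\le K$.
\end{assumption}

\begin{assumption}\label{ass2}
The coefficients $a,b,c,\sigma$ belong to $C^\beta(\mL^\infty)$, and the sum of their norms in this space is at most $\Lambda$.
\end{assumption}

\begin{theorem}\label{main}
Let Assumptions \ref{ass1} and \ref{ass2} hold, and let $f\in C^\beta(\mL^2)$ and $g\in C^{\frac\alpha2+\beta}(L^2)$. Then \eqref{bspde} has exactly one classical solution $(u,v)$. It satisfies
\begin{equation}\label{estimate}
\|u\|_{\alpha+\beta,\mL^2}+\|u\|_{\beta,\mS^2}+\|v\|_{\frac\alpha2+\beta,\mL^2}
\le C\big(\|g\|_{\frac\alpha2+\beta,L^2}+\|f\|_{\beta,\mL^2}\big),
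\end{equation}
with $C=C(\alpha,\beta,\Lambda,T,m,K)$.
\end{theorem}

\begin{remark}
Theorem~3.1 of \cite{YLT} is the case of deterministic $a$, with the weaker norm $\|v\|_{\beta,\mL^2}$ in \eqref{estimate}. Our uniqueness class contains the H\"older solution space used there.
\end{remark}

\begin{remark}
The definition of $C^n(X)$ in \cite{YLT} speaks of derivatives for each $(\omega,t)$. Data with that property also satisfy our hypotheses. For the solution, however, derivatives must be taken in norm, as in \cite{TW}. To see this, let $\alpha=\frac32$, $\beta=\frac34$, $a=1$ and $b=c=\sigma=g=0$. Let $\vartheta$ be $\mathcal F_{T/2}$-measurable and uniform on $[0,2\pi]$, and put
\[
f(t,x)=\mathbf 1_{\{t>T/2\}}\sum_{n\ge1}n^{-3/2}\cos n(x-\vartheta).
\]
This field is continuous in $x$, and by orthogonality the series converges in $C^\beta(\mL^2)$. Solving term by term gives $u=\sum_n n^{-3}(1-e^{-(T-t)n^{3/2}})\cos n(x-\vartheta)$ for $T/2<t<T$. On each path, $u_{xx}$ has a logarithmic singularity at $x=\vartheta$.
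\end{remark}

\section{Proof of the main results}\label{sec:proof}

Multiplying $u,v,f$ by $e^{\lambda t}$ and $g$ by $e^{\lambda T}$ turns \eqref{bspde} into
\begin{equation}\label{shifted}
-\D u=\big[-\lambda u-aAu+bDu+cu+\sigma v+f\big]\D t-v\,\D W,\qquad u(T)=g,
\end{equation}
and changes the norms by a factor of at most $e^{\lambda T}$. So it suffices to prove Theorem~\ref{main} for \eqref{shifted}, with one $\lambda\ge1$ that depends only on $\alpha,\beta,\Lambda,T,m,K$. We write
\[
N=\|g\|_{\frac\alpha2+\beta,L^2}+\|f\|_{\beta,\mL^2}.
\]

\subsection{Fractional BSPDE on a single frequency band}

We first show that $A$ is almost a scalar on each band. It is essential that the constant $\kappa$ below does not depend on $\delta$.

\begin{lemma}\label{narrow}
There are real kernels $k_j\in L^1$, $j\ge0$, and a constant $\kappa=\kappa(\alpha)>0$ such that, for all $w\in C^0(X)$,
\[
A\Delta_jw=r_j^\alpha\Delta_jw+k_j*\Delta_jw,\qquad \|k_j\|_{L^1}\le\kappa(\delta r_j^\alpha+1).
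\]
\end{lemma}

\begin{proof}
It is enough to have $\hat k_j=|\xi|^\alpha-r_j^\alpha$ on the support of $\hat\phi_j$, since then $A\phi_j=r_j^\alpha\phi_j+k_j*\phi_j$. For $j=0$ take $k_0=A\psi-\psi$. For $j\ge1$ set
\[
p(\zeta)=\big((1+\delta\zeta)^\alpha-1\big)\eta(\zeta),\qquad
\hat k_j(\xi)=r_j^\alpha\Big[p\Big(\frac{\xi-r_j}{\delta r_j}\Big)+p\Big(\frac{-\xi-r_j}{\delta r_j}\Big)\Big].
\]
This function is real and even, and it has the required values by \eqref{support}. The function $p$ is smooth and supported in $[-2,2]$, with $|p|+|p''|\le C(\alpha)\delta$. Hence its inverse Fourier transform $\check p$ satisfies $(1+x^2)|\check p(x)|\le C(\alpha)\delta$. An affine change of the frequency variable does not alter the $L^1$ norm of an inverse Fourier transform. Therefore $\|k_j\|_{L^1}\le2r_j^\alpha\|\check p\|_{L^1}\le C(\alpha)\delta r_j^\alpha$.
\end{proof}

Now fix $\delta=\min\{\frac14,\frac{m}{4K\kappa}\}$, let $\lambda\ge\lambda_0:=\max\{1,4K\kappa,16K^2\}$, and put
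\[
\mu_j=\lambda+mr_j^\alpha.
\]
These choices give, for every $j\ge0$,
\begin{equation}\label{small}
K\|k_j\|_{L^1}\le\tfrac14\mu_j,\qquad K\le\tfrac14\sqrt{\mu_j}.
\end{equation}
From here on, $C$ depends only on $\alpha,\beta,\Lambda,T,m,K$. In particular, it is independent of $\lambda$ until $\lambda$ is fixed.

The next lemma is the standard energy inequality for BSDEs.

\begin{lemma}\label{energy}
Let $(Y,Z)\in\mS^2\times\mL^2$ solve \eqref{bsde}, where $\rho\in\mL^\infty$ is now a process with $\rho\ge\mu$ for a constant $\mu>0$. Then
\[
\max\big\{\mu\|Y\|_{\mL^2},\ \sqrt\mu\,\|Z\|_{\mL^2}\big\}\le\sqrt\mu\,\|G\|_{L^2}+\|F\|_{\mL^2}.
\]
\end{lemma}

\begin{proof}
The process $\int YZ\,\D W$ is a martingale, so It\^o's formula for $Y^2$ gives
\[
2\mu\|Y\|^2+\|Z\|^2\le\|G\|^2+2\,\E\int_0^TY_tF_t\,\D t\le\|G\|^2+\mu\|Y\|^2+\mu^{-1}\|F\|^2.
\]
Hence $\mu^2\|Y\|^2+\mu\|Z\|^2\le\mu\|G\|^2+\|F\|^2$.
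\end{proof}

Together, the two lemmas control a single band.

\begin{lemma}\label{band}
Let Assumption \ref{ass1} hold, with $a,\sigma\in C^0(\mL^\infty)$. Suppose that $Y,Z,R\in C^0(\mL^2)$ and $G\in C^0(L^2)$ satisfy
\begin{equation}\label{bandeq}
-\D Y=\big[-\lambda Y-a(r_j^\alpha Y+k_j*Y)+\sigma Z+R\big]\D t-Z\,\D W,\qquad Y(T)=G.
\end{equation}
Then
\[
\mu_j\|Y\|_0+\sqrt{\mu_j}\,\|Z\|_0\le4\big(\sqrt{\mu_j}\,\|G\|_0+\|R\|_0\big).
\]
\end{lemma}

\begin{proof}
Let $Q=\max\{\mu_j\|Y\|_0,\sqrt{\mu_j}\|Z\|_0\}$, which is finite. At each $x$, apply Lemma~\ref{energy} with $\rho=\lambda+a(\cdot,x)r_j^\alpha\ge\mu_j$ and $F=[-a\,(k_j*Y)+\sigma Z+R](x)$. Taking the supremum over $x$ and using \eqref{small}, we get
\[
Q\le\sqrt{\mu_j}\,\|G\|_0+K\|k_j\|_{L^1}\|Y\|_0+K\|Z\|_0+\|R\|_0
\le\sqrt{\mu_j}\,\|G\|_0+\tfrac12Q+\|R\|_0.\qedhere
\]
\end{proof}

We record three facts for summing the bands. First, Lemma~\ref{LP}(ii) and $\mu_j\le C\lambda r_j^\alpha$ give
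\begin{equation}\label{data}
\sqrt{\mu_j}\,\|\Delta_jg\|_0+\|\Delta_jf\|_0\le C\sqrt\lambda\,r_j^{-\beta}N.
\end{equation}
Second,
\begin{equation}\label{eps}
\varepsilon(\lambda):=\sum_{j\ge0}r_j^{-\beta}\Big(\frac{r_j^2}{\mu_j}+\frac1{\sqrt{\mu_j}}\Big)
\quad\text{is finite and tends to $0$ as $\lambda\to\infty$.}
\end{equation}
Indeed, each term tends to $0$ and is at most $m^{-1}r_j^{2-\alpha-\beta}+r_j^{-\beta}$, which is summable because $\beta>2-\alpha$. Third, Lemma~\ref{narrow} gives $\|\Delta_jAw\|_0\le Cr_j^\alpha\|\Delta_jw\|_0$ for $w\in C^2(X)$. So, by Lemma~\ref{LP}(ii),
\begin{equation}\label{Abeta}
\|Aw\|_\beta\le C\|w\|_{\alpha+\beta}.
\end{equation}

\subsection{Fractional BSPDE with constant coefficients}

\begin{lemma}\label{model}
Let $\lambda\ge\lambda_0$, $a\equiv m$ and $b=c=\sigma=0$. For $f,g$ as in Theorem~\ref{main}, equation \eqref{shifted} has a classical solution.
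\end{lemma}

\begin{proof}
Fix $j$. For $w\in C^0(\mL^2)$ define
\[
(Y(x),Z(x))=S_{\mu_j}\big(f(x)-m(k_j*w)(x),\,g(x)\big).
\]
Then $Y,Z\in C^0(\mL^2)$. By Lemma~\ref{energy} and \eqref{small}, the map $w\mapsto Y$ has Lipschitz constant at most $m\|k_j\|_{L^1}/\mu_j\le\frac14$ on $C^0(\mL^2)$. At its fixed point, $(Y,Z)$ solves \eqref{bandeq} with $R=f$ and $G=g$.

Since the coefficients are constant, $(u_j,v_j):=(\Delta_jY,\Delta_jZ)$ solves \eqref{bandeq} with $R=\Delta_jf$ and $G=\Delta_jg$. By Lemma~\ref{narrow}, this equation reads
\begin{equation}\label{modelblock}
-\D u_j=\big[-\lambda u_j-mAu_j+\Delta_jf\big]\D t-v_j\,\D W,\qquad u_j(T)=\Delta_jg.
\end{equation}
Lemma~\ref{LP}(i), Lemma~\ref{band}, \eqref{data} and \eqref{eps} yield
\[
\sum_j\big(\|u_j\|_2+\|v_j\|_0\big)\le C\sum_j\big(r_j^2\|u_j\|_0+\|v_j\|_0\big)\le C\varepsilon(\lambda)\sqrt\lambda\,N<\infty.
\]
Thus $(u,v)=\sum_j(u_j,v_j)$ converges in $C^2(\mL^2)\times C^0(\mL^2)$. The series $\sum_jAu_j$, $\sum_j\Delta_jf$ and $\sum_j\Delta_jg$ converge uniformly to $Au$, $f$ and $g$, by \eqref{A0}, \eqref{data} and Lemma~\ref{LP}(i). Summing \eqref{modelblock} shows that $(u,v)$ solves \eqref{shifted}.
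\end{proof}

\subsection{Fractional BSPDE with variable coefficients}

\subsubsection{H\"older estimate: summing the bands}

\begin{theorem}\label{apriori}
There is $\lambda\ge\lambda_0$, depending only on $\alpha,\beta,\Lambda,T,m,K$, such that under the hypotheses of Theorem~\ref{main} every classical solution of \eqref{shifted} satisfies \eqref{estimate}.
\end{theorem}

\begin{proof}
Put $M=\|u\|_2+\|v\|_0$, which is finite by definition, and $(u_j,v_j)=(\Delta_ju,\Delta_jv)$. Apply $\Delta_j$ to \eqref{shifted}. By Lemma~\ref{narrow}, the pair $(u_j,v_j)$ solves \eqref{bandeq} with $G=\Delta_jg$ and
\[
R=[a,\Delta_j]Au-[\sigma,\Delta_j]v+\Delta_j(bDu+cu)+\Delta_jf.
\]
By Lemma~\ref{LP}(ii) and (iii), \eqref{product} and \eqref{A0},
\[
\|R-\Delta_jf\|_0\le Cr_j^{-\beta}\big(\|Au\|_0+\|v\|_0+\|Du\|_\beta+\|u\|_\beta\big)\le Cr_j^{-\beta}M.
\]
So Lemma~\ref{band} and \eqref{data} give
\begin{equation}\label{block}
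\mu_j\|u_j\|_0+\sqrt{\mu_j}\,\|v_j\|_0\le Cr_j^{-\beta}\big(M+\sqrt\lambda\,N\big),\qquad j\ge0.
\end{equation}
Summing over $j$ with Lemma~\ref{LP}(i), we obtain
\[
M\le C\sum_j\big(r_j^2\|u_j\|_0+\|v_j\|_0\big)\le C\varepsilon(\lambda)\big(M+\sqrt\lambda\,N\big).
\]
By \eqref{eps} we can fix $\lambda$ so that $C\varepsilon(\lambda)\le\frac12$, and then $M\le\sqrt\lambda\,N$. Since $\mu_j\ge mr_j^\alpha$, inequality \eqref{block} becomes
\[
r_j^{\alpha+\beta}\|u_j\|_0+r_j^{\frac\alpha2+\beta}\|v_j\|_0\le CN.
\]
By Lemma~\ref{LP}(ii), this says that $\|u\|_{\alpha+\beta}+\|v\|_{\frac\alpha2+\beta}\le CN$. Finally, by \eqref{product} and \eqref{Abeta}, the drift in \eqref{shifted} has norm at most $CN$ in $C^\beta(\mL^2)$. Hence $\|u\|_{\beta,\mS^2}\le CN$ by \eqref{S2}.
\end{proof}

\begin{remark}
The coefficient $a$ entered only through the bounds $m\le a\le K$ and the commutator estimate. This is why it may be random.
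\end{remark}

\subsubsection{Well-posedness: continuation method}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\lambda$ from Theorem~\ref{apriori}. That theorem gives \eqref{estimate} and, applied to the difference of two solutions, uniqueness. It remains to prove existence.

Let $\mathcal X=C^{\alpha+\beta}(\mL^2)\times C^\beta(\mL^2)$ and
\[
B(u,v)=(m-a)Au+bDu+cu+\sigma v.
\]
By \eqref{product} and \eqref{Abeta}, $B:\mathcal X\to C^\beta(\mL^2)$ is bounded. For $\tau\in[0,1]$ consider
\begin{equation}\label{homotopy}
-\D u=\big[-\lambda u-mAu+\tau B(u,v)+f\big]\D t-v\,\D W,\qquad u(T)=g.
\end{equation}
This is \eqref{shifted} with the coefficients $(1-\tau)m+\tau a$, $\tau b$, $\tau c$, $\tau\sigma$. They satisfy Assumptions~\ref{ass1} and~\ref{ass2} with the same $m,K,\Lambda$, so Theorem~\ref{apriori} applies uniformly in $\tau$.

Suppose that \eqref{homotopy} has a classical solution at $\tau_0$ for all data $f,g$ as in the theorem. Send $(u,v)\in\mathcal X$ to the solution at $\tau_0$ with data $f+(\tau-\tau_0)B(u,v)$ and $g$. By Theorem~\ref{apriori}, this is a well-defined map of $\mathcal X$ into itself with Lipschitz constant at most $C|\tau-\tau_0|$. If $|\tau-\tau_0|\le1/(2C)$, it has a fixed point, which solves \eqref{homotopy} at $\tau$. Lemma~\ref{model} gives solvability at $\tau=0$, and finitely many such steps reach $\tau=1$, which is \eqref{shifted}.
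\end{proof}

\appendix
\section*{Appendix}
\subsection*{Proof of Lemma \ref{LP}}

For $j\ge1$ we have $\phi_j(y)=r_j\phi(r_jy)$, where $\phi$ is the Schwartz function with $\hat\phi(\xi)=\chi(\xi)-\chi((1+\delta)\xi)$. Therefore
\begin{equation}\label{moment}
\int|y|^s|\phi_j(y)|\,\D y\le Cr_j^{-s},\qquad s\ge0,\quad j\ge0.\tag{A.1}
\end{equation}

(i) The partial sums $\sum_{j\le J}\phi_j=r_J\phi_0(r_J\,\cdot)$ form an approximate identity, which proves the first claim. Since $\hat\phi_j$ is supported in $[-2r_j,2r_j]$, we have $\Delta_jw=r_j\psi(r_j\,\cdot)*\Delta_jw$. Differentiating the kernel proves the second claim.

(ii) Write $s=n+\theta$ with $n$ an integer and $\theta\in(0,1)$. Suppose that $w\in C^s(X)$. For $j\ge1$, $\hat\phi_j$ vanishes near $0$, so convolution with $\phi_j$ annihilates polynomials. Subtracting the Taylor polynomial of degree $n$ of $w$ at $x$ and using \eqref{moment}, we get $\|\Delta_jw(x)\|_X\le Cr_j^{-s}\|w\|_s$. For $j=0$ this bound is immediate.

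Conversely, suppose that $\|\Delta_jw\|_0\le Hr_j^{-s}$ for all $j$. By (i), the series $\sum_j\Delta_jw$ converges to $w$ in $C^n(X)$, and $\|w\|_n\le CH$. Using (i) with $n$ and with $n+1$ derivatives,
\[
\|D^nw(x)-D^nw(y)\|_X\le CH\sum_jr_j^{-\theta}\min\{1,r_j|x-y|\}\le CH|x-y|^\theta.
\]
In the last step the sum is split into two geometric series at $r_j|x-y|=1$.

(iii) We have
\[
[a,\Delta_j]w(x)=\int\phi_j(y)\big(a(x)-a(x-y)\big)w(x-y)\,\D y.
\]
The integrand has $\mL^2$ norm at most $|y|^\beta|\phi_j(y)|\,\|a\|_{\beta,\mL^\infty}\|w\|_0$, and \eqref{moment} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Amann}
H.~Amann. Operator-valued Fourier multipliers, vector-valued Besov spaces, and applications. \emph{Math. Nachr.}, 186:5--56, 1997.

\bibitem{BCD}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

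\bibitem{DHW}
H.~Dong, Y.~Hu, and M.~Wang. Sharp logarithmic ultra-analyticity for fractional and nonlocal elliptic equations. arXiv:2606.29302, 2026.

\bibitem{EPQ}
N.~El~Karoui, S.~Peng, and M.~C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance}, 7:1--71, 1997.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{HWZ}
Z.~Hao, M.~Wu, and X.~Zhang. Schauder's estimate for nonlocal kinetic equations and its applications. arXiv:1903.09967, 2019.

\bibitem{LTY}
Y.~Li, S.~Tang, and Y.~Ye. Uniform spatial Schauder estimates for general backward stochastic partial differential equations with random coefficients. arXiv:2611.22285, 2026.

\bibitem{LZ}
C.~Ling and G.~Zhao. Nonlocal elliptic equation in H\"older space and the martingale problem. arXiv:1907.00588, 2019.

\bibitem{Mik}
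R.~Mikulevicius. On the Cauchy problem for parabolic SPDEs in H\"older classes. \emph{Ann. Probab.}, 28:74--103, 2000.

\bibitem{Peng}
S.~Peng. Stochastic Hamilton--Jacobi--Bellman equations. \emph{SIAM J. Control Optim.}, 30:284--304, 1992.

\bibitem{Rudin}
W.~Rudin. \emph{Functional Analysis}. McGraw-Hill, second edition, 1991.

\bibitem{TW}
S.~Tang and W.~Wei. On the Cauchy problem for backward stochastic partial differential equations in H\"older spaces. \emph{Ann. Probab.}, 44:360--398, 2016.

\bibitem{YLT}
Y.~Ye, Y.~Li, and S.~Tang. Fractional backward stochastic partial differential equations with applications to stochastic optimal control of partially observed systems driven by L\'evy processes. arXiv:2409.07052, 2024.

\bibitem{Zhao}
G.~Zhao. SDEs with random and irregular coefficients. arXiv:2003.04436, 2020.

\bibitem{Zhou}
X.~Y. Zhou. On the necessary conditions of optimal controls for stochastic partial differential equations. \emph{SIAM J. Control Optim.}, 31:1462--1478, 1993.

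\end{thebibliography}

\end{document}
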